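\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\g}{\gamma}
\newcommand{\LRA}{\Longrightarrow}
\newcommand{\DD}{\mathbf{D}([0,1])}
\newcommand{\CC}{\mathbf{C}([0,1])}

\title[An elementary proof of the BMD principle]
{An elementary proof of the\\ Breuer-Major-Donsker invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Breuer-Major theorem; invariance principle; tightness;
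Hermite rank; maximal inequality.}

\begin{document}

\begin{abstract}
We give a short proof of the functional Breuer-Major theorem for test
functions of finite variance. It covers the invariance principles of
Mansanarez, Poly, and Zheng, and needs none of their non-determinism
hypotheses. In this generality the theorem is due to Milesis and Zheng, and
Ben Hariz has given another proof. Our contribution is a simpler argument.

We derive tightness from the orthogonality of Hermite polynomials and
H\"older's inequality. No diagram formula, hypercontractivity, Malliavin
calculus, martingale theory, or previously known maximal inequality is used.
The main step is a product inequality, obtained by assigning an independent
normal variable to each pair in a weakly correlated Gaussian vector.
The same proof treats the critical fractional Gaussian noise.
\end{abstract}

\maketitle
\tableofcontents

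\section{Introduction}

Donsker's theorem \cite{Don51} turns the central limit theorem (CLT) for
i.i.d.\ variables into a limit theorem for the whole path of partial sums,
and it needs nothing beyond finite variance. For nonlinear functions of a
stationary Gaussian sequence, the CLT was proved by Breuer and Major
\cite{BM83} in 1983. Its functional form under the same hypotheses was
obtained only in 2026. We start with the setting.

Let $(G_k)_{k\in\Z}$ be a centered stationary Gaussian sequence with
covariance $\rho(k)=\E[G_0G_k]$ and $\rho(0)=1$. Write $\g$ for the standard
Gaussian measure and $H_q$ for the monic Hermite polynomial of degree $q$.
Throughout, $\varphi\in L^2(\g)$ has \textbf{Hermite rank} $d\ge1$, that is,
\begin{equation}\label{rank}
\varphi=\sum_{q\ge d}c_qH_q\quad\text{with } c_d\ne0 .
\end{equation}
We study the process
\[
V_n(t)=\frac1{\sqrt n}\sum_{k=1}^{\lfloor nt\rfloor}\varphi(G_k),
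\qquad t\in[0,1],
\]
and denote by $\widetilde V_n$ its linear interpolation at the points $k/n$.
The letter $W$ stands for a standard Brownian motion.

\begin{theorem}[\textsf{Breuer-Major theorem} \cite{BM83}]\label{thm_BM}
Let $\varphi\in L^2(\g)$ be as in \eqref{rank} and let $\rho\in\ell^d(\Z)$.
Then
\[
\sigma^2:=\sum_{q\ge d}q!\,c_q^2\sum_{k\in\Z}\rho(k)^q\in[0,\infty),
\]
and $V_n$ converges to $\sigma W$ in the sense of finite-dimensional
distributions.
\end{theorem}

What remains for a functional theorem is tightness. Chambers and Slud
\cite{CS89} and Ben Hariz \cite{BH02} obtained it under decay conditions on
the coefficients $c_q$, and Nourdin and Nualart \cite{NN20} obtained it for
$\varphi\in L^p(\g)$ with $p>2$. Mansanarez, Poly, and Zheng \cite{MPZ26}
called the finite-variance statement the \emph{Breuer-Major-Donsker} (BMD)
\emph{principle}. They proved it when $(G_k)_k$, or some decimation
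$(G_{qk})_k$, is non-deterministic, meaning that its one-step prediction
error is positive. Milesis and Zheng \cite[Corollary~1.4]{MZ26} then removed
this restriction, and Ben Hariz \cite[Theorem~1]{BH26} gave a second proof.
The aim of this paper is a complete proof of tightness that is both short
and elementary.

\subsection{Main results: \textsf{BMD principle}}

Let $\DD$ be the space of c\`adl\`ag paths with the Skorokhod topology, and
$\CC$ the space of continuous paths with the uniform topology. We write
$\LRA$ for convergence in law.

\begin{theorem}[\textsf{BMD principle}]\label{thm_BMD}
Under the assumptions of Theorem~\ref{thm_BM},
$V_n\LRA\sigma W$ in $\DD$ and $\widetilde V_n\LRA\sigma W$ in $\CC$.
\end{theorem}

This contains Theorem~1.3, Theorem~1.4(i), and Corollary~1.5 of
\cite{MPZ26}. Their Theorem~1.4(ii), a criterion for a decimation to be
non-deterministic, is not needed here, but we prove it in
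Remark~\ref{rem_dec}.

We deduce Theorem~\ref{thm_BMD} from a statement that does not require
summable covariances. Put
\[
\Lambda_n=\sum_{|k|<n}|\rho(k)|^d
\qquad\text{and}\qquad
\omega(x,\delta)=\sup_{|t-s|\le\delta}|x(t)-x(s)| .
\]

\begin{theorem}[\textsf{Tightness}]\label{thm_tight}
Let $\varphi\in L^2(\g)$ be as in \eqref{rank}, and assume that
$\rho(k)\to0$ as $k\to\infty$. Then, for every $\eta>0$,
\[
\lim_{\delta\downarrow0}\,\limsup_{n\to\infty}\,
\PP\big(\omega(V_n,\delta)>\eta\sqrt{\Lambda_n}\,\big)=0 .
\]
\end{theorem}

The idea is as follows. The method of \cite{MPZ26} needs each Gaussian
variable to contain a part that is independent of its entire past. A fourth
moment involves at most four variables at a time, and four weakly correlated
Gaussian variables always have such independent parts, even in a
deterministic sequence. The remaining randomness can be split into
independent variables that are each shared by only two coordinates, so the
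Cauchy-Schwarz inequality applies (Lemma~\ref{lem_prod}). This bounds the
fourth moment of a sum of $n$ terms truncated at height $\sqrt{n\Lambda_n}$.
We then bound the maximal partial sum by halving the interval and lowering
the truncation height at the same time.

\begin{remark}
(i) \emph{Comparison with the known proofs.}
The proof in \cite{MPZ26} uses the martingale functional CLT,
hypercontractivity, and prediction theory. In \cite{MZ26}, the truncated
function is projected back onto the functions of rank at least $d$. A mixed
fourth moment over two adjacent blocks is then estimated with diagram
bounds, a mixed-rank refinement of them, small-set estimates, and
hypercontractivity. An adjacent-block maximal lemma follows, and finally the
discarded parts are restored. The proof in \cite{BH26} combines truncation
with the Rosenthal-type maximal inequality of Ben Hariz and Bouzebda
\cite{BHB25}, which it takes as an input.

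Our proof of Theorem~\ref{thm_tight} has no input other than the
orthogonality relation \eqref{cov}. There are two sources of simplification.
First, Lemma~\ref{lem_prod} makes no assumption on Hermite ranks. Hence no
projection is needed, and a single estimate handles the truncated function
and all its powers. Second, the passage from sums to maxima reduces to the
recursion \eqref{rec}. We note that \cite{MZ26} and \cite{BH26} also contain
results that we do not address, for instance in continuous time and on
expansions under long memory.

\smallskip
(ii) \emph{Borrowed ideas.}
Truncation at height $\sqrt n$ is classical, and is used for this problem in
\cite{MZ26}. Splitting a sum into residue classes to make correlations small
appears in \cite{CM96,BS13,MPZ26}. Bounds for sums of products over distinct
indices go back to Taqqu \cite[Lemma~4.5]{Taq77} and Bardet and Surgailis
\cite[Lemma~1]{BS13}, who use the diagram formula. The latter also play two
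opposite orders of summation against each other, as we do in
Proposition~\ref{prop_four}. Lemma~\ref{lem_prod} combines a standard
factorization of diagonally dominant matrices (see \cite{BCPT05}) with a
special case of Finner's inequality \cite{Fin92}; we prove what we use of
both. Bisection is a familiar route to maximal inequalities
\cite{Mor76,Sha95}, and truncation at a height that depends on the scale is
familiar from chaining with brackets \cite{Oss87}.
\end{remark}

\subsection{Application to the critical fractional Gaussian noise}

The normalization in Theorem~\ref{thm_tight} adapts to the covariance. As a
result, the critical theorem of \cite[Section~1.2]{MPZ26} needs no separate
tightness argument.

\begin{corollary}\label{cor_FGN}
Let $\varphi\in L^2(\g)$ be as in \eqref{rank}, let $H=1-\frac1{2d}$, and let
\[
\rho(k)=\tfrac12\big(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H}\big).
\]
Then $V_n/\sqrt{\log n}\LRA\sigma_*W$ in $\DD$ and
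$\widetilde V_n/\sqrt{\log n}\LRA\sigma_*W$ in $\CC$, where
\[
\sigma_*^2=2\,d!\,c_d^2\Big(\frac{(2d-1)(d-1)}{2d^2}\Big)^d .
\]
\end{corollary}

\medskip
\noindent
$\bullet$ \textbf{Organization of the paper.}
Section~\ref{SEC_21} proves two Gaussian inequalities, and
Section~\ref{SEC_22} states the textbook criterion for weak convergence that
we use. The results announced above are proved in Section~\ref{SEC3}.

\section{Preliminaries}\label{SEC2}

\noindent
$\bullet$ \textbf{Notations.}
We write $\|\cdot\|_p$ for the norm of $L^p(\g)$ or of $L^p(\PP)$, according
to the argument. For a Borel function $f:\R\to\R$, set
\[
S_n(f)=\sum_{k=1}^nf(G_k)
\qquad\text{and}\qquad
S_n^*(f)=\max_{0\le m\le n}|S_m(f)| .
\]

\subsection{Basic Gaussian analysis}\label{SEC_21}

The polynomials $h_q=H_q/\sqrt{q!}$ form an orthonormal basis of $L^2(\g)$.
For $f\in L^2(\g)$ and $|r|\le1$, define
\[
\widehat f(q)=\int fh_q\,d\g
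\qquad\text{and}\qquad
R_f(r)=\sum_{q\ge0}\widehat f(q)^2\,r^q ,
\]
with the convention $0^0=1$. If $X,X'$ are jointly Gaussian standard normal
variables with correlation $r$, then
$\E[h_p(X)h_q(X')]=r^q\ind_{\{p=q\}}$; see \cite[Proposition~2.2.1]{NP12}.
Consequently,
\begin{equation}\label{cov}
\E[f(X)f(X')]=R_f(r).
\end{equation}

If $f$ has Hermite rank $d$, then $R_f(r)\le r^d\|f\|_2^2$ on $[0,1]$. The
first lemma shows that without any rank condition, the loss is controlled by
the $L^1$ norm.

\begin{lemma}\label{lem_two}
There is a constant $C_d$, depending only on $d$, such that for all
$f\in L^2(\g)$ and $r\in[0,1]$,
\[
R_f(r)\le C_d\big(\|f\|_1^2+r^d\|f\|_2^2\big).
\]
\end{lemma}

\begin{proof}
The term $q=0$ is at most $\|f\|_1^2$, and the terms $q\ge d$ add up to at
most $r^d\|f\|_2^2$. For $1\le q<d$, the H\"older and Cauchy-Schwarz
inequalities give
\[
|\widehat f(q)|
\le\|f\|_1^{1-1/d}\Big(\int|f|\,|h_q|^d\,d\g\Big)^{1/d}
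\le\|f\|_1^{1-1/d}\,\|f\|_2^{1/d}\,\|h_q\|_{2d}.
\]
Since $r^q\le r$, it follows that
\[
\widehat f(q)^2r^q
\le\|h_q\|_{2d}^2\big(\|f\|_1^2\big)^{1-1/d}\big(r^d\|f\|_2^2\big)^{1/d}
\le\|h_q\|_{2d}^2\big(\|f\|_1^2+r^d\|f\|_2^2\big).\qedhere
\]
\end{proof}

The second lemma reduces the expectation of a product to the two-point
quantities \eqref{cov}.

\begin{lemma}[\textsf{Product inequality}]\label{lem_prod}
Let $X_1,\dots,X_k$ be jointly Gaussian standard normal variables with
correlations $r_{ab}$. Assume that $s_a:=\sum_{b\ne a}|r_{ab}|\le1$ for
every $a$. Then, for all bounded Borel functions $f_1,\dots,f_k$,
\[
\Big|\E\prod_{a=1}^kf_a(X_a)\Big|\le\prod_{a=1}^kR_{f_a}(s_a)^{1/2}.
\]
\end{lemma}

\begin{proof}
Take independent standard normal variables $Z_1,\dots,Z_k$ and
$Y=(Y_{ab})_{a<b}$. Comparing covariances, we may assume that
\[
X_a=\sqrt{1-s_a}\,Z_a+\sum_{b>a}|r_{ab}|^{1/2}\,Y_{ab}
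+\sum_{b<a}\operatorname{sgn}(r_{ab})\,|r_{ab}|^{1/2}\,Y_{ba}.
\]
Put $F_a=\E[f_a(X_a)\mid Y]$. The $X_a$ are independent given $Y$, so
$\E\prod_af_a(X_a)=\E\prod_aF_a$. Let $X_a'$ be obtained from $X_a$ by
replacing $Z_a$ with an independent copy. Then $X_a$ and $X_a'$ have
correlation $s_a$, and \eqref{cov} gives
\[
\|F_a\|_2^2=\E[f_a(X_a)f_a(X_a')]=R_{f_a}(s_a).
\]

It remains to check that $\E\prod_a|F_a|\le\prod_a\|F_a\|_2$. Let $\E_{ab}$
denote integration in $Y_{ab}$ alone. Only $F_a$ and $F_b$ depend on this
variable, and
\[
\E_{ab}|F_aF_b|\le(\E_{ab}F_a^2)^{1/2}(\E_{ab}F_b^2)^{1/2}.
\]
So $\E\prod_c|F_c|$ does not decrease if we replace $F_a$ and $F_b$ with the
two factors on the right. This replacement preserves their $L^2$ norms,
removes $Y_{ab}$, and creates no new dependence on the other variables.
After it has been made for every pair $a<b$, each $|F_a|$ has become the
constant $\|F_a\|_2$.
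\end{proof}

\subsection{Basic results on tightness}\label{SEC_22}

The following criterion is standard. See
\cite[Theorems~15.1 and~15.5]{Bil68} for $\DD$ and
\cite[Theorems~8.1 and~8.2]{Bil68} for $\CC$.

\begin{lemma}\label{lem_bil}
Let $X_n$ be random elements of $\DD$ with $X_n(0)=0$, whose
finite-dimensional distributions converge to those of a continuous process
$X$. Suppose that
\begin{equation}\label{mod}
\lim_{\delta\downarrow0}\,\limsup_{n\to\infty}\,
\PP\big(\omega(X_n,\delta)>\eta\big)=0\quad\text{for every }\eta>0 .
\end{equation}
Then $X_n\LRA X$ in $\DD$. If the $X_n$ are continuous, the convergence also
holds in $\CC$.
\end{lemma}

\section{Proofs of main results}\label{SEC3}

We bound the fourth moment of truncated sums in Section~\ref{SEC_31}. In
Section~\ref{SEC_32} we pass to their maxima and prove
Theorem~\ref{thm_tight}. The limit theorems follow in Section~\ref{SEC_33}.

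In Sections~\ref{SEC_31} and~\ref{SEC_32}, we work under the assumptions of
Theorem~\ref{thm_tight} and normalize $\|\varphi\|_2=1$. Choose an integer
$L\ge1$ such that
\begin{equation}\label{def_L}
|\rho(k)|\le\tfrac13\quad\text{for all }|k|\ge L .
\end{equation}
Given a number $\Lambda\ge1$, define
\[
\tau_n=\sqrt{n\Lambda},\qquad
\varphi_n=\varphi\,\ind_{\{|\varphi|\le\tau_n\}},\qquad
\chi_n=\ind_{\{|\varphi|>\tau_n\}}.
\]
The letter $C$ denotes constants that depend only on $d$ and $L$. In
particular, they do not depend on $n$ or $\Lambda$.

\subsection{The fourth moment of truncated sums}\label{SEC_31}

\begin{proposition}\label{prop_four}
If $\Lambda_n\le\Lambda$, then $\|S_n(\varphi_n)\|_4\le C\tau_n$ and
$\|S_n(\chi_n)\|_4\le C$.
\end{proposition}

\begin{proof}
Let $g$ be either $\varphi_n/\tau_n$ or $\chi_n$. We must show that
$\|S_n(g)\|_4\le C$. We first claim that
\begin{equation}\label{powers}
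R_{g^j}(r)\le\frac C{n^2}\Big(1+\frac n\Lambda\,r^d\Big)
\qquad\text{for all integers }j\ge1\text{ and }r\in[0,1].
\end{equation}
Let $f$ be one of the functions $\chi_n$, $\varphi\chi_n/\tau_n$, or
$(\varphi_n/\tau_n)^j$ with $j\ge2$. Both $|f|$ and $f^2$ are pointwise at
most $\varphi^2/\tau_n^2$, so $\|f\|_1$ and $\|f\|_2^2$ are at most
$1/(n\Lambda)$. By Lemma~\ref{lem_two} and $\Lambda\ge1$, the function $R_f$
obeys the bound in \eqref{powers}. The only case left is
$\varphi_n/\tau_n=\varphi/\tau_n-\varphi\chi_n/\tau_n$. It follows from the
inequality $R_{f_1-f_2}\le2R_{f_1}+2R_{f_2}$ on $[0,1]$, because
\eqref{rank} gives $R_{\varphi/\tau_n}(r)\le r^d/(n\Lambda)$. This proves
\eqref{powers}.

By Minkowski's inequality, it suffices to bound
$\E\big(\sum_{i\in I}g(G_i)\big)^4$, where $I$ is the intersection of
$\{1,\dots,n\}$ with a residue class modulo $L$. Expand the fourth power and
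group equal indices. This gives $15$ sums, one for each partition of
$\{1,2,3,4\}$, each of the form
\begin{equation}\label{offdiag}
\sum_{\substack{i_1,\dots,i_k\in I\\ \text{distinct}}}
\E\prod_{a=1}^kg^{j_a}(G_{i_a}),
\qquad k\le4,\quad j_1,\dots,j_k\ge1 .
\end{equation}
For distinct $i_1,\dots,i_k\in I$, \eqref{def_L} shows that
$s_a=\sum_{b\ne a}|\rho(i_a-i_b)|\le1$, so Lemma~\ref{lem_prod} applies. Set
\[
A_a=1+\frac n\Lambda\sum_{b<a}|\rho(i_a-i_b)|^d
\qquad\text{and}\qquad
B_a=1+\frac n\Lambda\sum_{b>a}|\rho(i_a-i_b)|^d .
\]
Since $s_a$ has at most three terms, $1+\frac n\Lambda s_a^d\le3^dA_aB_a$.
Lemma~\ref{lem_prod} and \eqref{powers} therefore give
\[
\Big|\E\prod_{a=1}^kg^{j_a}(G_{i_a})\Big|
\le\frac C{n^k}\prod_{a=1}^k(A_aB_a)^{1/2}
\le\frac C{n^k}\Big(\prod_{a=1}^kA_a+\prod_{a=1}^kB_a\Big).
\]
We sum the right-hand side over all $(i_1,\dots,i_k)\in\{1,\dots,n\}^k$. The
factor $A_a$ depends only on $i_1,\dots,i_a$, and $\sum_{i_a=1}^nA_a\le an$
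because $\Lambda_n\le\Lambda$. Summing over $i_k$, then over $i_{k-1}$, and
so on, we get $\sum\prod_aA_a\le k!\,n^k$. The opposite order gives
$\sum\prod_aB_a\le k!\,n^k$. Hence each sum \eqref{offdiag} is at most $C$
in absolute value.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_tight} (tightness)}\label{SEC_32}

\begin{proposition}\label{prop_max}
If $n$ is a power of $2$ and $\Lambda_n\le\Lambda$, then
$\|S_n^*(\varphi_n)\|_4\le C\tau_n$.
\end{proposition}

\begin{proof}
Put $u_n=\|S_n^*(\varphi_n)\|_4/\tau_n$, and note that $u_1\le1$. Let
$M=S_n^*(\varphi_n)$, and let $M'$ be the same maximum computed from
$G_{n+1},\dots,G_{2n}$. Since $|\varphi_{2n}-\varphi_n|\le\tau_{2n}\chi_n$,
\[
S_{2n}^*(\varphi_{2n})
\le\max(M,M')+|S_n(\varphi_n)|+\tau_{2n}S_{2n}(\chi_n).
\]
By stationarity, $\E\max(M,M')^4\le2\,\E M^4$ and
$\|S_{2n}(\chi_n)\|_4\le2\|S_n(\chi_n)\|_4$. Take $L^4$ norms, apply
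Proposition~\ref{prop_four}, and divide by $\tau_{2n}=\sqrt2\,\tau_n$. We
obtain
\begin{equation}\label{rec}
u_{2n}\le2^{-1/4}u_n+C\qquad\text{whenever }\Lambda_n\le\Lambda .
\end{equation}
The sequence $(\Lambda_n)$ is nondecreasing, so we can iterate \eqref{rec}.
This gives $u_n\le1+C/(1-2^{-1/4})$ for all $n$ as in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tight}]
Fix $\eta>0$ and $0<\delta<\frac14$. For $n\ge1/\delta$, take
$\Lambda=\Lambda_n$, and let $m$ be the power of $2$ with
$2\delta n\le m<4\delta n$. Then $m<n$, so $\Lambda_m\le\Lambda$.

Cover $[0,n]$ by the $\lceil n/m\rceil\le1/\delta$ blocks $[jm,(j+1)m]$. If
$|t-s|\le\delta$, then $\lfloor nt\rfloor$ and $\lfloor ns\rfloor$ differ by
at most $\delta n+1\le m$, so they lie in the same block or in adjacent
blocks. Thus $\sqrt n\,\omega(V_n,\delta)$ is at most three times the
largest of the variables
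\[
\max_{0\le\ell\le m}|S_{jm+\ell}(\varphi)-S_{jm}(\varphi)|,
\qquad 0\le j<\lceil n/m\rceil,
\]
each of which has the law of $S_m^*(\varphi)$. Moreover,
$S_m^*(\varphi)=S_m^*(\varphi_m)$ unless $|\varphi(G_k)|>\tau_m$ for some
$1\le k\le m$. By the union bound, Markov's inequality, and
Proposition~\ref{prop_max},
\begin{align*}
\PP\big(\omega(V_n,\delta)>3\eta\sqrt{\Lambda_n}\,\big)
&\le\frac1\delta\,\PP\big(S_m^*(\varphi)>\eta\tau_n\big)\\
&\le\frac m\delta\,\g\big(|\varphi|>\tau_m\big)
+\frac C\delta\Big(\frac{\tau_m}{\eta\tau_n}\Big)^4
\le\frac1\delta\int_{\{\varphi^2>m\}}\varphi^2\,d\g+\frac{C\delta}{\eta^4}.
\end{align*}
In the last step we used $\tau_m^2\ge m$ and
$\tau_m^2/\tau_n^2=m/n<4\delta$. As $n\to\infty$, we have $m\to\infty$, and
the integral tends to zero because $\varphi\in L^2(\g)$. Letting
$\delta\downarrow0$ finishes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm_BMD} and Corollary~\ref{cor_FGN}}
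\label{SEC_33}

\begin{proof}[Proof of Theorem~\ref{thm_BMD}]
Since $\rho\in\ell^d(\Z)$, we have $\rho(k)\to0$ and
$\sup_n\Lambda_n<\infty$. By Theorem~\ref{thm_tight}, $V_n$ satisfies
\eqref{mod}. Theorem~\ref{thm_BM} and Lemma~\ref{lem_bil} give
$V_n\LRA\sigma W$ in $\DD$.

Next, $\sup_t|\widetilde V_n(t)-V_n(t)|$ is at most the largest jump of
$V_n$, and hence at most $\omega(V_n,\delta)$ for every $\delta>0$. So it
tends to zero in probability, and
$\omega(\widetilde V_n,\delta)\le3\,\omega(V_n,\delta)$. Therefore
Lemma~\ref{lem_bil} applies to $\widetilde V_n$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_FGN}]
The finite-dimensional distributions of $V_n/\sqrt{\log n}$ converge to
those of $\sigma_*W$ by \cite[Theorem~$1'$]{BM83}; see also
\cite[Theorem~5.1]{NN20}. Here $|\rho(k)|=O(|k|^{-1/d})$, so
$\Lambda_n=O(\log n)$. By Theorem~\ref{thm_tight}, $V_n/\sqrt{\log n}$
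satisfies \eqref{mod}, and we conclude as in the previous proof.
\end{proof}

\begin{remark}[\textsf{Non-deterministic decimations}]\label{rem_dec}
Theorem~1.4(ii) of \cite{MPZ26} states that if
$\sum_k|\rho(q_*k)|<\infty$ for some integer $q_*\ge2$, then $(G_{qk})_k$ is
non-deterministic for some multiple $q$ of $q_*$. This also follows from
diagonal dominance. The tails of a convergent series tend to zero, so some
multiple $q$ of $q_*$ satisfies $\sum_{k\ne0}|\rho(qk)|\le\frac12$. For
every finitely supported real sequence $(x_j)$,
\[
\E\Big(\sum_jx_jG_{qj}\Big)^2
\ge\sum_jx_j^2-\sum_{i\ne j}\frac{x_i^2+x_j^2}2\,|\rho(qi-qj)|
\ge\frac12\sum_jx_j^2 .
\]
Taking $x_0=1$ shows that $G_0$ is at $L^2$ distance at least $1/\sqrt2$
from the closed linear span of $\{G_{qj}:j<0\}$. For a Gaussian family,
$\E[G_0\mid G_{qj},\,j<0]$ belongs to that span. Hence the one-step
prediction error of $(G_{qk})_k$ has variance at least $\frac12$.
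\end{remark}

\end{document}
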